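\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Facts}[Theorem]{Facts}
\newtheorem*{Theoremx}{Theorem}
\newtheorem*{Propositionx}{Proposition}
\newtheorem*{Corollaryx}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Conjecturex}{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\divisor}{div}
\newcommand{\Brauer}{\widehat{\mathrm{Br}}}

\begin{document}

\title[Elliptic surfaces and Frobenius pullbacks]{Elliptic surfaces with
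$p^n$-torsion and Frobenius pullbacks from rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an elliptic surface in characteristic $p$ with a separable
$p^n$-torsion point is an $n$-fold Frobenius pullback from a rational elliptic
surface if and only if $p^n$ kills its formal Brauer group. For $n=1$ and
$c_2>11(p+1)$, the torsion hypothesis is unnecessary for generically ordinary
fibrations over $\PP^1$. As a consequence, the characteristic $p$ analog of a
conjecture of Artin holds precisely for $p\geq13$.
\end{abstract}

\maketitle

\section*{Introduction}

The simplest way to construct a unirational surface in characteristic $p$ is
to pull back a rational elliptic fibration along Frobenius. In this paper, we
ask how such pullbacks can be recognized from their cohomology.

For K3 surfaces with a torsion section of order $p^n\geq3$, the answer is the
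main theorem of Ito and Liedtke \cite{IL}. Such a fibration is a Frobenius
pullback from a rational one if and only if the surface is unirational, if and
only if it is supersingular, if and only if there is exactly one additive
fiber. Since then, Matsumoto \cite{Ma} has computed the heights of K3 surfaces
that have a $\ZZ/p\ZZ$-quotient birational to a K3 surface, which also applies
to $p^n=2$. Zou \cite{Zou} has proved that supersingular K3 surfaces of Artin
invariant $\sigma_0\leq9$ are unirational, and this includes all those having
an elliptic fibration with section. These results concern K3 surfaces only.
In Kodaira dimension one, Katsura \cite{Ka} has studied the elliptic surfaces
that become rational after a base change.

Our first result extends the theorem of Ito and Liedtke to every geometric
genus, every base curve and every $p^n\geq2$. The torsion point need not be
rational. All our elliptic surfaces are relatively minimal, with a section
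and at least one singular fiber.

\begin{Theoremx}
Let $X\to C$ be an elliptic surface in characteristic $p$ whose generic fiber
has a point of order $p^n\geq2$ over a separable closure of the function field
of $C$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is an $n$-fold Frobenius pullback from a rational elliptic surface.
\item There is a dominant rational map $\PP^2\dashrightarrow X$ whose degree
is not divisible by $p^{n+1}$.
\item $\rho(X)=b_2(X)$, and $p^n$ kills the $p$-primary part of $\Br(X)$.
\item $p^n$ kills the formal Brauer group $\Brauer(X)$.
\end{enumerate}
\end{Theoremx}

For $n=1$, condition (4) says that $\Brauer(X)$ is \emph{additive}, that is, a
power of $\widehat\GG_a$. For a K3 surface this is supersingularity. The
theorem follows from an exact formula for the dimension of the $p^n$-torsion
of $\Br(X)$, see Theorem \ref{dimension}. The closest earlier work on that
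formula is Ulmer's $p$-descent \cite{Ul91}, Tan's study of Selmer groups of
Frobenius twists of semi-stable curves \cite{Ta}, and the work \cite{LLSTT} on
$\mu$-invariants.

The criterion in terms of singular fibers extends too. We write
$\chi=\chi(\OO_X)=c_2(X)/12$.

\begin{Propositionx}
An elliptic surface with a torsion section of order $p^n\geq3$ has at most
$\chi$ fibers that are additive or supersingular. Its formal Brauer group has
finite height if and only if there are exactly $\chi$ of them.
\end{Propositionx}

One would like to dispense with the torsion point altogether. For K3 surfaces
in characteristic $2$ this is predicted by the following conjecture, which is
stated in \cite{IL} and attributed there to \cite[p.~552]{Ar}.

\begin{Conjecturex}[Artin]
If $p=2$, then every elliptic K3 surface with additive formal Brauer group is
a Frobenius pullback from a rational elliptic surface.
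\end{Conjecturex}

Ito and Liedtke observed that this does not carry over to K3 surfaces in odd
characteristic. However, the Frobenius pullback of a general rational elliptic
surface has $\chi=p$, so the natural analog concerns surfaces with $\chi=p$.
Our second main result has no hypothesis on torsion. Recall that a
\emph{Zariski surface} is one that is dominated by $\PP^2$ via a purely
inseparable map of degree $p$.

\begin{Theoremx}
Let $X\to\PP^1$ be an elliptic surface with ordinary generic fiber and
$c_2(X)>11(p+1)$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is a Frobenius pullback from a rational elliptic surface.
\item $X$ is a Zariski surface.
\item $\Brauer(X)$ is additive.
\end{enumerate}
\end{Theoremx}

Together with explicit examples, this decides the analog of Artin's conjecture
in every characteristic.

\begin{Corollaryx}
Consider the elliptic surfaces over $\PP^1$ with ordinary generic fiber,
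$\chi=p$ and additive formal Brauer group. All of them are Frobenius pullbacks
from rational elliptic surfaces if and only if $p\geq13$.
\end{Corollaryx}

In particular, the conjecture as stated above is false. One counterexample is
already among the curves of Ulmer \cite{Ul02}. We determine all K3 surfaces on
which it fails.

\begin{Theoremx}
Let $X$ be a supersingular K3 surface in characteristic $2$. If $\sigma_0=1$,
then Artin's conjecture holds for all elliptic fibrations on $X$. If
$2\leq\sigma_0\leq9$, then it fails for some elliptic fibration on $X$ with
non-constant $j$-invariant.
\end{Theoremx}

Surfaces with $\sigma_0=10$ have no elliptic fibration with section, and we
prove nothing about their unirationality, which remains open in odd
characteristic. Also, we do not know the best constant in our second theorem
for $p\geq13$. It lies between $6(p+1)$ and $11(p+1)$, see Remark
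\ref{sharpness}.

\medskip

In Section \ref{sec:brauer} we compute the dimension of the $p^n$-torsion of
the Brauer group, and in Section \ref{sec:unirational} we deduce the first
theorem. Section \ref{sec:fibers} relates heights to singular fibers. In
Section \ref{sec:hasse} we remove the torsion hypothesis, using the
differential equation of the Hasse invariant. Section \ref{sec:examples}
contains the examples for $p\leq11$, and Section \ref{sec:two} treats K3
surfaces in characteristic $2$.

\section{Brauer groups and isogenies}
\label{sec:brauer}

We work over an algebraically closed field $k$ of characteristic $p>0$. For an
elliptic surface $X\to C$ we put $K=k(C)$, and we denote by $E$ the generic
fiber and by $L_X$ the line bundle of invariant differentials on $C$. It has
degree $\chi>0$. The Picard scheme of $X$ is reduced, and
$p_g(X)=\chi-1+g(C)$. In particular, $X$ is rational if and only if
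$p_g(X)=0$.

By \cite{AM}, $\Brauer(X)$ is a smooth formal group of dimension $p_g$ with
Cartier module $H^2(X,W\OO_X)$. Its largest quotient of finite height has
dimension
$$
m(X)=\sum_{\lambda<1}(1-\lambda),
$$
where $\lambda$ runs through the slopes of $H^2_{\rm cris}(X/W)$, counted with
multiplicity. If $\rho=b_2$, then all slopes are $1$ and $m(X)=0$. We need the
following results of Milne and Illusie--Raynaud, see \cite[Section IV.3]{IR},
in particular Th\'eor\`eme IV.3.3, and the summary in \cite{GSY}.

\begin{Facts}\label{facts}
The $p$-primary part of $\Br(X)$ is a split extension of a group $B(X)$ of
finite exponent by a finite sum of copies of $\QQ_p/\ZZ_p$. The group $B(X)$
is the group of $k$-points of a commutative quasi-algebraic group, which is
contravariant in $X$. Its identity component $U(X)$ is unipotent, and
\begin{enumerate}
\item $\dim U(X)=p_g(X)-m(X)$,
\item $U(X)(k)$ is a subgroup of
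$\sum_i F^i dH^2(X,W\OO_X)\subseteq H^2(X,W\Omega^1_X)$.
\end{enumerate}
\end{Facts}

By (1), $\Brauer(X)$ has finite height if and only if $U(X)=0$. By (2), a
power of $p$ that kills $\Brauer(X)$ also kills $U(X)$. Since $\Br(X)$ and
$U(X)$ do not change under blowing up, they are contravariant for dominant
rational maps.

Now suppose that $E$ has a point of order $p^n$ over $K^{\rm sep}$. Its
multiples are all the geometric $p^n$-torsion points, so they form an \'etale
subgroup scheme $G\subset E$. Let
$$
\pi\colon E\to E_0:=E/G\qquad\text{and}\qquad \psi\colon E_0\to E
$$
be the quotient map and its dual, and let $Y\to C$ be the elliptic surface
with generic fiber $E_0$. The isogeny $\psi$ is purely inseparable of degree
$p^n$. It identifies $E$ with $E_0^{(p^n)}$, that is, $X$ is the $n$-fold
Frobenius pullback of $Y$. Moreover, $Y$ is the only surface with this
property, since the $n$-fold Verschiebung of any such descent has kernel $G$.

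\begin{Lemma}\label{kernel}
The map $\pi^*\colon U(Y)\to U(X)$ has finite kernel.
\end{Lemma}

\begin{proof}
The extension $k(X)/k(Y)$ is separable. Its Galois closure is the function
field of an \'etale Galois cover $T\to Y^\circ$ of a dense open subset of $Y$,
say with group $\Gamma$. The kernel of $\Br(Y)\to\Br(X)$ embeds into the
middle term of the Hochschild--Serre sequence
$$
H^2(\Gamma,\OO(T)^\times)\to\ker\big(\Br(Y^\circ)\to\Br(T)\big)\to
H^1(\Gamma,\Pic T).
$$
The group $\OO(T)^\times/k^\times$ is finitely generated, and $\Pic T$ is the
quotient of the Picard group of a smooth projective surface by a finitely
generated subgroup. Thus, on both modules, multiplication by $|\Gamma|$ has
finite kernel and cokernel. It therefore has finite kernel on their cohomology
groups. As it kills the outer terms of our sequence, these are finite.

So $\Br(Y)\to\Br(X)$ has finite kernel. Lift $B(Y)$ to a subgroup of $\Br(Y)$
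of finite exponent. The kernel of $B(Y)\to B(X)$ then maps to a subgroup of
finite exponent of a finite sum of copies of $\QQ_p/\ZZ_p$. Such a subgroup is
finite, and the lemma follows.
\end{proof}

\begin{Lemma}\label{surjective}
The map $\psi^*\colon U(X)\to U(Y)$ is surjective, and $\pi^*\psi^*=p^n$.
\end{Lemma}

\begin{proof}
For $v\in C$ let $K_v$ be the fraction field of the henselization of
$\OO_{C,v}$. By \cite[Section 4]{Gr}, restriction to the generic fiber
identifies $\Br(X)$ with the group $\Sha(E)$ of classes in
$H^1(K,\Pic^0_E)=H^1(K,E)$ that vanish over every $K_v$. An isogeny acts on
$\Pic^0$ as its dual. Hence $\psi^*$ becomes
$\pi_*\colon\Sha(E)\to\Sha(E_0)$ and $\pi^*$ becomes $\psi_*$. This gives
$\pi^*\psi^*=p^n$.

Let $\beta\in\Sha(E_0)$. Since $H^2(K,G)=0$, we have $\beta=\pi_*\alpha$ for
some $\alpha\in H^1(K,E)$. Choose a dense open subset
$\iota\colon C^\circ\to C$ over which $G$ extends to a finite \'etale group
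scheme $\mathcal G$ and the torsor $\alpha$ has a smooth proper model. Then
$\alpha$ vanishes over $K_v$ for $v\in C^\circ$. For $v\notin C^\circ$, its
restriction to $K_v$ is killed by $\pi_*$, so it comes from some
$\gamma_v\in H^1(K_v,G)$. Consider the exact sequence
$$
H^1(C^\circ,\mathcal G)\to\bigoplus_{v\notin C^\circ}H^1(K_v,G)\to
H^2(C,\iota_!\mathcal G).
$$
The last group vanishes, because $C$ has $p$-cohomological dimension at most
one \cite[Expos\'e X, Section 5]{SGA4}. Thus the $\gamma_v$ come from a class
$\gamma\in H^1(C^\circ,\mathcal G)$, which vanishes over $K_v$ for all
$v\in C^\circ$. Subtracting the image of $\gamma$ from $\alpha$, we obtain a
preimage of $\beta$ in $\Sha(E)$.

Therefore $B(X)\to B(Y)$ is surjective. The image of $U(X)$ is closed,
connected and of finite index, so it equals $U(Y)$.
\end{proof}

\begin{Theorem}\label{dimension}
If $E$ has a point of order $p^n$ over $K^{\rm sep}$, then
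$$
\dim U(X)[p^n]=\chi(\OO_X)-\chi(\OO_Y)=p_g(X)-p_g(Y).
$$
\end{Theorem}

\begin{proof}
By the two lemmas, the kernel of $p^n=\pi^*\psi^*$ has dimension
$\dim U(X)-\dim U(Y)$. The surfaces $X$ and $Y$ dominate each other. Pullback
along a dominant morphism is injective on rational crystalline cohomology, and
blowing up only adds the slope $1$. Hence $m(X)=m(Y)$, and we conclude by
Facts \ref{facts}.
\end{proof}

\section{Frobenius pullbacks and unirationality}
\label{sec:unirational}

We can now prove our first main result.

\begin{Theorem}\label{main}
Let $X\to C$ be an elliptic surface such that $E$ has a point of order
$p^n\geq2$ over $K^{\rm sep}$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is an $n$-fold Frobenius pullback from a rational elliptic surface.
\item There is a dominant rational map $\PP^2\dashrightarrow X$ whose degree
is not divisible by $p^{n+1}$.
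\item $\rho(X)=b_2(X)$, and $p^n$ kills the $p$-primary part of $\Br(X)$.
\item $p^n$ kills $\Brauer(X)$.
\item There is a purely inseparable dominant rational map
$\PP^2\dashrightarrow X$ of degree $p^n$.
\end{enumerate}
The implications $(1)\Rightarrow(5)\Rightarrow(4)$ hold for every elliptic
surface.
\end{Theorem}

\begin{proof}
The $n$-fold relative Frobenius over $C$ gives $(1)\Rightarrow(5)$, and
$(5)\Rightarrow(2)$ is trivial.

Suppose that $\PP^2\dashrightarrow X$ is dominant of degree $d$. Then
$\rho=b_2$ by \cite{Sh74}. Since $\Br(\PP^2)=0$, every class in
$\Br(X)\subset\Br(k(X))$ is split by a field extension of degree $d$, and so
it is killed by $d$. This proves $(2)\Rightarrow(3)$.

If (5) holds, then the $n$-th power of the absolute Frobenius of $X$ factors
rationally through $\PP^2$. As $H^2(W\OO)$ is a birational invariant that
vanishes for $\PP^2$, we get $F^n=0$ on $H^2(X,W\OO_X)$. Hence
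$p^n=V^nF^n=0$, which is (4).

Finally, each of (3) and (4) implies that $m(X)=0$ and $p^nU(X)=0$. Then
Facts \ref{facts} and Theorem \ref{dimension} give
$$
p_g(X)=\dim U(X)=\dim U(X)[p^n]=p_g(X)-p_g(Y).
$$
Thus $p_g(Y)=0$, so $Y$ is rational and (1) holds.
\end{proof}

A one-dimensional formal group of infinite height is additive. Thus the case
$n=1$ yields the following corollary. When the torsion point is rational, it
is due to \cite{IL} for $p\geq3$, and it can be deduced from \cite{Ma} for
$p=2$.

\begin{Corollary}\label{K3}
Let $X\to\PP^1$ be an elliptic K3 surface such that $E$ has a point of order
$p$ over $K^{\rm sep}$. Then $X$ is a Frobenius pullback from a rational
elliptic surface if and only if it is a Zariski surface, if and only if it is
unirational, if and only if it is supersingular.\qed
\end{Corollary}

\begin{Remark}
In general, the restriction on the degree in (2) is needed. If $Y$ is
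unirational but not rational, with ordinary generic fiber, then its $n$-fold
Frobenius pullback is unirational and violates (1). Such surfaces $Y$ appear
in Section \ref{sec:examples}.
\end{Remark}

\section{Singular fibers and heights}
\label{sec:fibers}

In this section $X\to C$ has a section $P$ of order $p$, and $Y$ is attached
to the subgroup $G=\langle P\rangle$. The isogeny $\pi$ extends to the N\'eron
models and induces a non-zero map $L_Y\to L_X$. Let $Z\geq0$ be its divisor.
By Theorem \ref{dimension} we have $\dim U(X)[p]=\deg Z$, and so
\begin{equation}\label{criterion}
\Brauer(X)\text{ has finite height}\iff Z=0.
\end{equation}
If $Z=0$, then $\pi$ is \'etale on the N\'eron models. Its kernel is then
separated and \'etale over $C$, so $P$ is disjoint from the zero section.

\begin{Theorem}\label{fibers}
Let $X\to C$ be an elliptic surface with a section of order $p^n\geq2$. Let
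$s$ be the number of fibers that are additive or supersingular, and let
$\gamma$ be the $p$-rank of $C$. Then $s\leq\chi$, and
\begin{enumerate}
\item Frobenius has stable rank $\gamma+s-1$ on $H^2(X,\OO_X)$,
\item if $s=\chi$, then $\Brauer(X)$ has finite height,
\item if $s<\chi$ and $p^n\geq3$, then $\Brauer(X)$ has infinite height.
\end{enumerate}
\end{Theorem}

\begin{proof}
The $\ZZ/p\ZZ$-torsor $E\to E_0$ defines a non-zero Frobenius-invariant class
in $H^1(E_0,\OO)$. Hence the Hasse invariant of $Y$ equals $b^{p-1}$ for some
$b\in H^0(C,L_Y)$. As $\pi$ is separable, the Hasse invariant of $X$ is
$a^{p-1}$ with $a=\pi^*b$. Put $D=\divisor a=\divisor b+Z$. Both $a$ and $b$
vanish precisely at the $s$ places in question, because additive and
supersingular reduction are preserved by isogenies. Thus $s\leq\deg D=\chi$,
and equality forces $Z=0$. This proves (2).

Frobenius on $H^2(X,\OO_X)=H^1(C,L_X^{-1})$ is induced by
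$x\mapsto a^{p-1}x^p$. Multiplication by $a$ identifies this map with the
$p$-th power map of $\OO_C(-D)$. So (1) follows from the exact sequence
$$
0\to k\to H^0(\OO_D)\to H^1(\OO_C(-D))\to H^1(\OO_C)\to0 .
$$

For (3), we assume $Z=0$ and show that $v(a)\leq1$ at every place $v$.

Let $p\geq5$, and let $y^2=x^3+a_4x+a_6$ be a minimal equation of $Y$ at $v$.
Its Frobenius pullback becomes minimal after
$e=\lfloor p\min(v(a_4)/4,v(a_6)/6)\rfloor\leq5p/6$ reduction steps. Hence
$v(a)=p\,v(b)-e$. Since $v(a)=v(b)$, we get $v(a)=e/(p-1)<2$.

For $p\leq3$ we start from a minimal equation of $X$ at $v$. The point $P$ has
integral coordinates, and we move it to $(0,0)$. V\'elu's formulas \cite{Ve}
give an integral equation of $Y$ whose invariant differential pulls back to
that of $X$. Since $Z=0$, this equation must be minimal.

Let $p=3$. The tangent $y=\lambda x$ at $P$ is a flex line, so
$\lambda^2+a_1\lambda=a_2$ and $\lambda$ is integral. Thus we may assume that
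$X$ is given by $y^2+a_1xy+a_3y=x^3$, and then $v(a)=v(a_1)$. After completing
the square, V\'elu's equation becomes
$$
y^2=x^3+a_1^2x^2-a_1^3a_3 .
$$
This is not minimal if $v(a_1)\geq2$.

Let $p=2$. Again $v(a)=v(a_1)$, and the two equations are
\begin{equation}\label{velu}
\begin{aligned}
X\colon\quad y^2+a_1xy&=x^3+a_2x^2+a_4x,\\
Y\colon\quad y^2+a_1xy&=x^3+a_2x^2+a_1^2a_4 .
\end{aligned}
\end{equation}
As $p^n\geq4$, we have $P=2(x_0,y_0)$ for a rational point $(x_0,y_0)$. The
duplication formula gives $x_0^2=a_4$. Then $\lambda=y_0/x_0$ satisfies
$\lambda^2+a_1\lambda=a_2$, so $x_0$ and $\lambda$ are integral. The
substitution $y\mapsto y+\lambda x+a_1x_0$ turns the equation of $Y$ into
$y^2+a_1xy=x^3+a_1^2x_0x$. This is not minimal if $v(a_1)\geq2$.
\end{proof}

For $C=\PP^1$ and $p^n\geq3$, the formal Brauer group is therefore either
$\widehat\GG_m^{\,p_g}$ or of infinite height. For K3 surfaces, this is the
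alternative between ordinary and supersingular found in \cite{IL}.

\section{The Hasse invariant}
\label{sec:hasse}

We now make no assumption on torsion. Instead, we show that the vanishing of
Frobenius on $H^2(X,\OO_X)$ produces a separable $p$-torsion point once $c_2$
is large. The idea of studying the zeros of the Hasse invariant through its
differential equation goes back to Igusa \cite{Ig}. Step 3 below is an
explicit case of Katz's relation between the $p$-curvature and the
Kodaira--Spencer map \cite{Kz}.

\begin{Theorem}\label{hasse}
Let $X\to\PP^1$ be an elliptic surface with ordinary generic fiber such that
Frobenius is zero on $H^2(X,\OO_X)$. Then $\chi\leq p$. If the $j$-invariant
is not a $p$-th power in $K$, then moreover $12\chi\leq11(p+1)$.
\end{Theorem}

\begin{proof}
Choose a coordinate $t$ such that the fiber at $\infty$ is smooth and
ordinary. The Hasse invariant of a global minimal equation is a polynomial
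$A(t)$ of degree $(p-1)\chi$.

\smallskip
{\sc Step 1}: \emph{a derivative of $A$ vanishes.}
The space $H^2(X,\OO_X)=H^1(\PP^1,\OO(-\chi))$ has the basis $t^{-i}$ with
$1\leq i\leq\chi-1$, and Frobenius sends $t^{-i}$ to $At^{-pi}$. So the
coefficient of $t^{pi-i'}$ in $A$ vanishes for $1\leq i,i'\leq\chi-1$. If
$0\leq pi-i'\leq(p-1)\chi$ and $1\leq i'\leq\chi-1$, then $1\leq i\leq\chi-1$
is automatic. Hence no exponent occurring in $A$ is congruent to one of
$-1,\dots,-(\chi-1)$ modulo $p$. Since $A\neq0$, we get $\chi\leq p$ and
\begin{equation}\label{derivative}
A^{(r)}=0,\qquad\text{where } r:=p+1-\chi,\quad 1\leq r\leq p .
\end{equation}
From now on we assume that $j'\neq0$ and $12\chi>11(p+1)$, and we seek a
contradiction. The inequality says that $12r<p+1$. In particular, $p\geq13$.

\smallskip
{\sc Step 2}: \emph{the differential equation.}
Write the minimal equation as $y^2=x^3-Qx/48+R/864$, so that
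$\Delta=(Q^3-R^2)/1728$ and $j=Q^3/\Delta$. Give $Q$ and $R$ the weights $4$
and $6$. Treating them as variables, let $\partial$ be the derivation with
$\partial Q=-4R$ and $\partial R=-6Q^2$. By results of Deligne and
Swinnerton-Dyer \cite[Section 1]{Se}, the Hasse invariant is an isobaric
polynomial $A(Q,R)$ of weight $p-1$ with $A(1,1)=1$. Furthermore,
$B:=\partial A$ is prime to $A$ and satisfies $\partial B=-QA$.

Define elements of $K=k(t)$ by
$$
\varphi=\frac{\Delta'}{12\Delta},\qquad
\kappa=\frac{3RQ'-2QR'}{12(Q^3-R^2)} .
$$
If $g$ is isobaric of weight $i$ in $Q$ and $R$, then
$g'=i\varphi g+\kappa\,\partial g$, as one checks on $Q$ and $R$. In
particular,
\begin{equation}\label{system}
A'=-\varphi A+\kappa B,\qquad B'=-\kappa QA+\varphi B,
\end{equation}
\begin{equation}\label{jprime}
\frac{j'}{j}=-12\kappa\frac RQ,\qquad
\frac{j'}{j-1728}=-12\kappa\frac{Q^2}R .
\end{equation}
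So $\kappa\neq0$. On $Ke\oplus Kf$ we define a connection
$\nabla=\nabla_{d/dt}$ by
\begin{equation}\label{connection}
\nabla e=-\varphi e+\kappa f,\qquad \nabla f=-\kappa Qe+\varphi f .
\end{equation}
Write $\nabla^ie=u_ie+w_if$. Then $u_0=1$, $w_0=0$ and
\begin{equation}\label{recursion}
u_{i+1}=u_i'-\varphi u_i-\kappa Qw_i,\qquad
w_{i+1}=w_i'+\varphi w_i+\kappa u_i .
\end{equation}
By (\ref{system}) we have $A^{(i)}=u_iA+w_iB$, and so (\ref{derivative}) gives
\begin{equation}\label{relation}
u_rA+w_rB=0 .
\end{equation}

\smallskip
{\sc Step 3}: \emph{$w_r$ is not zero.}
Otherwise $\nabla^re=0$ by (\ref{relation}), and hence $\nabla^pe=0$. Since
$\nabla^p$ is $K$-linear, also $\nabla^p(e/A)=0$. The vector $z=Be-Af$
satisfies $\nabla z=0$ and $\nabla(e/A)=-\kappa A^{-2}z$. Thus the $(p-1)$-st
derivative of $\kappa A^{-2}$ vanishes, which means that $\kappa A^{-2}dt$ is
exact. Then so is
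$$
\eta:=-12\,(R/Q)^p\,\kappa A^{-2}\,dt=(R/Q)^{p-1}A^{-2}\,\frac{dj}{j} .
$$
The factor in front of $dj/j$ has weight $0$. It is therefore a rational
function of $j$, and its value at $j=\infty$ is $1$. So $\eta$ comes from a
differential of $k(j)$ with a non-zero residue, which is not killed by the
Cartier operator. This remains true over the separable extension $K/k(j)$,
a contradiction.

\smallskip
{\sc Step 4}: \emph{the finite places.}
For a finite place $v$ put $\theta_v=\min(v(Q)/4,v(R)/6)$. Then
$1/6\leq\theta_v\leq5/6$ if the fiber is additive, and $\theta_v=0$ otherwise.
We assign the weight $0$ to $\varphi$ and the $u_i$, and the weight $-2$ to
$\kappa$ and the $w_i$. For $g$ of weight $i$ we put
$\nu_v(g)=v(g)-i\theta_v$. Since $\min(\nu_v(Q),\nu_v(R))=0$ and since $A$ and
$B$ are coprime as polynomials in $Q$ and $R$, we have
\begin{equation}\label{coprime}
\nu_v(\Delta)\geq0,\qquad\min(\nu_v(A),\nu_v(B))=0 .
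\end{equation}
Put $\chi_0=\chi-\sum_v\theta_v$. Summing over the finite places gives
$\sum\nu_v(\Delta)=12\chi_0$ and $\sum\nu_v(A)=(p-1)\chi_0$. As $j$ has a
pole, $\chi_0>0$. Let $n_{\rm m}$ and $n_{\rm a}$ be the numbers of
multiplicative and of additive fibers. Then $n_{\rm m}\leq12\chi_0$.

Let $\varepsilon_v=1$ if the fiber at $v$ is singular, and $\varepsilon_v=0$
otherwise. Clearly $\nu_v(\varphi)\geq-\varepsilon_v$. We also have
$\nu_v(\kappa)\geq-\varepsilon_v$. At a smooth fiber this follows from the
definition of $\kappa$. At a singular fiber it follows from the first formula
of (\ref{jprime}) if $\nu_v(R)=0$, and from the second one if $\nu_v(Q)=0$.
By (\ref{recursion}) and induction, $\nu_v(u_i)$ and $\nu_v(w_i)$ are at least
$-i\varepsilon_v$. Combining this with (\ref{system}), (\ref{relation}) and
(\ref{coprime}), we obtain
\begin{equation}\label{finite}
\nu_v(w_r)\geq\nu_v(A)-r\varepsilon_v,\qquad \nu_v(\kappa)\geq\nu_v(A)-1 .
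\end{equation}

\smallskip
{\sc Step 5}: \emph{the place at infinity.}
Put $s=1/t$. The model at $\infty$ has coefficients $\tilde Q=s^{4\chi}Q$ and
$\tilde R=s^{6\chi}R$. Form $\tilde\varphi$ and $\tilde\kappa$ from these,
using $d/ds$. They are regular at $s=0$, and
$$
\tilde\varphi=\frac\chi s+\varphi\frac{dt}{ds},\qquad
\tilde\kappa=s^{-2\chi}\kappa\frac{dt}{ds}.
$$
It follows that $\tilde e=s^{-\chi}e$ and $\tilde f=s^\chi f$ satisfy
(\ref{connection}) for $\tilde\nabla=\nabla_{d/ds}$, with tildes everywhere.
So $\tilde\nabla^r\tilde e$ is a regular combination of $\tilde e$ and
$\tilde f$. The Leibniz rule gives Bol's identity
$(s^2\tilde\nabla)^r=s^{r+1}\tilde\nabla^rs^{r-1}$. Since
$s^{r-1}e=s^p\tilde e$, we get
$\nabla^re=\pm s^{r+1+p}\,\tilde\nabla^r\tilde e$. Using $p+1=r+\chi$, we
conclude that
\begin{equation}\label{infinite}
v_\infty(w_r)\geq2\chi+2r,\qquad v_\infty(\kappa)\geq2\chi+2 .
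\end{equation}

\smallskip
{\sc Step 6}: \emph{counting zeros.}
The divisors of $w_r$ and $\kappa$ have degree zero. By (\ref{infinite}) this
gives $\sum\nu_v(w_r)<-2\chi_0$ and $\sum\nu_v(\kappa)<-2\chi_0$, where the
sums run over the finite places. With Step 4 we find
\begin{equation}\label{count}
(p+1)\chi_0<r(12\chi_0+n_{\rm a}),\qquad
\sum_{v\text{ additive}}(\nu_v(A)-1)<10\chi_0 .
\end{equation}
Let $v$ be additive. Then $v(A)\geq(p-1)/6>r$. By (\ref{derivative}), $v(A)$
is congruent to one of $0,\dots,r-1$ modulo $p$. So $v(A)\geq p$, that is,
\begin{equation}\label{deep}
\nu_v(A)-1\geq(p-1)(1-\theta_v).
\end{equation}

Suppose that $p\not\equiv1\bmod12$. Then $12r\leq p-5$. Since
$\theta_v\leq5/6$, (\ref{count}) and (\ref{deep}) give
$n_{\rm a}<60\chi_0/(p-1)$. Hence
$$
p+1<(p-5)\Big(1+\frac5{p-1}\Big)<p,
$$
which is absurd.

Suppose that $p\equiv1\bmod12$. Then $12r\leq p-1$, and the values $j=0$ and
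$j=1728$ are ordinary. At an additive place, $\nu_v(A)>0$ therefore forces
$\nu_v(Q)=\nu_v(R)=0$. So $4\theta_v$ and $6\theta_v$ are integers, and
$\theta_v=1/2$. Now $n_{\rm a}<20\chi_0/(p-1)$, and (\ref{count}) gives
$p+1<p-1+20/12$. This is again absurd.
\end{proof}

\begin{Theorem}\label{notorsion}
Let $X\to\PP^1$ be an elliptic surface with ordinary generic fiber and
$c_2(X)>11(p+1)$. Then $X$ is a Frobenius pullback from a rational elliptic
surface if and only if it is a Zariski surface, if and only if $\Brauer(X)$ is
additive.
\end{Theorem}

\begin{proof}
By the last assertion of Theorem \ref{main}, it suffices to show that the
third condition implies the first. If $\Brauer(X)$ is additive, then Frobenius
is zero on $H^2(X,W\OO_X)$ and on its quotient $H^2(X,\OO_X)$. By Theorem
\ref{hasse}, there is an elliptic curve $E_1/K$ with $j(E)=j(E_1)^p$. Then
$E\cong E_1^{(p)}$ over $K^{\rm sep}$. Since $E$ is ordinary, the kernel of
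Verschiebung is \'etale, and it provides a point of order $p$ over
$K^{\rm sep}$. Now apply Theorem \ref{main} with $n=1$.
\end{proof}

\section{Examples in small characteristic}
\label{sec:examples}

Theorem \ref{notorsion} covers the case $\chi=p$ as soon as $p\geq13$. The
next result shows that this range is optimal, and completes the proof of the
corollary in the introduction.

\begin{Theorem}\label{examples}
For every $p\leq11$ there is an elliptic surface over $\PP^1$ with $\chi=p$
and additive formal Brauer group whose $j$-invariant is not a $p$-th power.
The following equations give such surfaces:
$$
\begin{array}{c|l}
p&\text{equation}\\ \hline
2&y^2+xy=x^3-t^9\\
3&y^2+xy=x^3-t^{14}\\
5&y^2=x^3+x+t^{29}\\
7&y^2=x^3+t^{26}x+1\\
11&y^2=x^3+t^2x+t^{64}
\end{array}
$$
In particular, they have ordinary generic fiber and are not Frobenius
pullbacks.
\end{Theorem}

We verify additivity with the help of automorphisms.

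\begin{Lemma}\label{characters}
Suppose that $m(X)=0$ and that a finite abelian group $\Gamma$ of order prime
to $p$ acts on $X$. If the characters occurring in $H^0(X,\Omega^2_X)$ have
multiplicity one and are pairwise non-conjugate over $\FF_p$, then
$\Brauer(X)$ is additive.
\end{Lemma}

\begin{proof}
The primitive idempotents of $\ZZ_p[\Gamma]$ correspond to the conjugacy
classes of characters. By Serre duality and our assumption, they split
$\Brauer(X)$ into formal groups of dimension at most one. Since $m(X)=0$, the
non-zero factors have infinite height, so they are isomorphic to
$\widehat\GG_a$.
\end{proof}

We now prove Theorem \ref{examples}.

\subsection*{Characteristics $\mathbf2$ and $\mathbf3$}
These surfaces belong to Ulmer's family $y^2+xy=x^3-t^d$. They have
$j=t^{-d}$ and $\chi=\lceil d/6\rceil=p$, and they are dominated by the Fermat
surface of degree $d$, see \cite{Ul02}. As $d$ divides $p^3+1$, they are
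unirational by \cite{Sh74}, and so $m(X)=0$. Let $\zeta$ be a primitive $d$-th
root of unity. The automorphism $t\mapsto\zeta t$ acts on the $2$-forms with
eigenvalues $\zeta,\dots,\zeta^{p-1}$. For $p=3$ these have the orders $14$
and $7$. Thus Lemma \ref{characters} applies in both cases.

\subsection*{Characteristics $\mathbf5$, $\mathbf7$ and $\mathbf{11}$}
The equations have the form $y^2=x^3+t^ix+t^l$, where $N=2l-3i$ is prime to
$p$. We have $j=6912/(4+27t^N)$, which is not a $p$-th power, and
$\chi=\lceil\max(i/4,l/6)\rceil=p$.

We use Shioda's description of Delsarte surfaces \cite{Sh86}. Let $\Gamma$ be
the group of scalings of $x,y,t$ that multiply the four monomials $y^2$,
$x^3$, $t^ix$, $t^l$ by a common factor. It has order $2|N|$. A character of
$\Gamma$ is given by a Laurent monomial in $x,y,t$. Writing it as a product of
rational powers of the four monomials, with exponents adding up to zero, we
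obtain an element $\alpha\in(\QQ/\ZZ)^4$. Those $\alpha$ without zero entries
have the form
$$
\alpha(u)=\big(\tfrac12,\;u,\;-3u,\;2u+\tfrac12\big),\qquad
Nu+\tfrac l2\in\ZZ .
$$
The surface $X$ is birational to a quotient of a Fermat surface. Up to
algebraic classes, $H^2(X)$ is the sum of the eigenspaces of the Fermat
surface for these $\alpha$. Let $|\alpha|$ be the sum of the fractional parts
of the entries. By Stickelberger's theorem, the orbit of $\alpha$ under
multiplication by $p$ contributes only the slope $1$ if the average of
$|\cdot|$ over this orbit is $2$, see \cite{SK,Sh86}.

Put $I=(\frac14,\frac13)$. Then $|\alpha(u)|$ equals $1$ for $u\in I$, equals
$3$ for $-u\in I$, and equals $2$ otherwise. The basis
$t^{a-1}dt\wedge dx/y$, $1\leq a\leq\chi-1$, of $H^0(X,\Omega_X^2)$ has the
characters $\alpha(u)$ with $a=i-l/2+Nu$. These are exactly the admissible
values $u\in I$:
$$
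\begin{array}{c|c|l}
p&N&u\in I\\ \hline
5&58&c/116,\quad c=31,33,35,37\\
7&-78&c/78,\quad\ \, c=20,\dots,25\\
11&122&c/122,\quad c=31,\dots,40
\end{array}
$$
It suffices to check that every orbit meeting $I\cup-I$ meets each of $I$ and
$-I$ exactly once. Indeed, then $m(X)=0$ and Lemma \ref{characters} applies.

For $p=5$, note that $5\equiv1\bmod4$ and that $5$ generates the squares
modulo $29$. So the units modulo $116$ form four orbits, distinguished by the
residue modulo $4$ and the Legendre symbol modulo $29$. For $c=31,33,35,37$
these invariants are $(3,-)$, $(1,+)$, $(3,+)$, $(1,-)$. Hence each of the
four orbits contains one of the $c$ and one of the $-c$.

For $p=7$, note that $7\equiv1\bmod6$ and that $7$ is a primitive root modulo
$13$. So the residues modulo $78$ that are prime to $13$ form six orbits,
distinguished by the residue modulo $6$. Each contains one of the numbers
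$20,\dots,25$ and one of their negatives.

For $p=11$ we have $11^2\equiv-1\bmod122$, so the orbits are
$\{\pm c,\pm11c\}$. For $c=31,\dots,40$ the residues of $11c$ are
$$
97,\ 108,\ 119,\ 8,\ 19,\ 30,\ 41,\ 52,\ 63,\ 74,
$$
and none of them lies in $[31,40]\cup[82,91]$. This completes the proof of
Theorem \ref{examples}.\qed

\begin{Remark}\label{sharpness}
The bound of Theorem \ref{hasse} is attained for every $p\equiv11\bmod12$.
Take $i=2$ and $l=(11p+7)/2$ above, so that $N=11p+1$ and $12\chi=11(p+1)$.
If admissible values $u$ and $u'\equiv pu$ were both in $I$, then $u+11u'$
would be an integer strictly between $3$ and $4$. Hence Frobenius is zero on
$H^2(X,\OO_X)$.

For odd $p$, the constant $11(p+1)$ in Theorem \ref{notorsion} cannot be
replaced by one smaller than $6(p+1)$. The Legendre surface
$y^2=x(x+1)(x+t^{p+1})$ has $c_2=6(p+1)$ and $\rho=b_2$ by \cite{Ul14}, and
its $j$-invariant is not a $p$-th power. Lemma \ref{characters}, applied to
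the action of $\mu_{p+1}$ on $t$, shows that its formal Brauer group is
additive.
\end{Remark}

\section{K3 surfaces in characteristic $2$}
\label{sec:two}

In this final section $p=2$. We first give a substitute for part (3) of
Theorem \ref{fibers} when $p^n=2$, and then return to Artin's conjecture.

\subsection*{Sections of order $\mathbf2$}
That only the heights $1,2,3,\infty$ occur also follows from Matsumoto's
results \cite{Ma}. We read them off from the Weierstra\ss\ equation.

\begin{Proposition}
Let $X\to\PP^1$ be an elliptic K3 surface with a section $P$ of order $2$, and
let $h$ be the height of $\Brauer(X)$. If $P$ meets the zero section, then
$h=\infty$. Otherwise, $X$ has an equation
$$
y^2+a_1xy=x^3+a_2x^2+a_4x,\qquad a_i=\sum_{l\leq2i}a_{il}t^l .
$$
If $a_1$ has two distinct zeros on $\PP^1$, then $h=1$. If not, we may assume
$a_1=t^2$, and then
$$
\begin{array}{c|ccc}
&a_{21}\neq0&a_{21}=0,\ a_{41}\neq0&a_{21}=a_{41}=0\\ \hline
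h&2&3&\infty
\end{array}
$$
\end{Proposition}

\begin{proof}
If $P$ meets the zero section, then $Z\neq0$ and we use (\ref{criterion}).
Otherwise we move $P$ to $(0,0)$. The case of two zeros is part (1) of Theorem
\ref{fibers}. So let $a_1=t^2$. A substitution $y\mapsto y+cx$ with $c\in k$
achieves $a_{20}=0$ without changing $a_{21}$ or $a_4$. If $a_{21}=a_{41}=0$,
then $y\mapsto y+\sqrt{a_{40}}\,t^2$ shows that the equation (\ref{velu}) of
$Y$ is not minimal at $t=0$. Thus $Z\neq0$ and $h=\infty$.

In the other cases, lift the coefficients to $W(k)$, keeping the zero
coefficients zero. In the parameter $z=-x/y$, the invariant differential is
$$
\sum_{i\geq0}\omega_iz^i\,dz=
\big((1-a_1z-a_2z^2)^2-4a_4z^4\big)^{-1/2}dz .
$$
We find $\omega_1=a_1$, $\omega_3=a_1^3+2a_1a_2$ and
$$
\omega_7=a_1^7+6a_1^5a_2+10a_1^3a_2^2+4a_1a_2^3+20a_1^3a_4+24a_1a_2a_4 .
$$
By \cite[Section 2]{Ar}, $\Brauer(X)$ is the first cohomology of $\PP^1$ with
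values in the formal group of the fibration, and the cocycles $z=\tau/t$ give
a coordinate $\tau$ on it. Applying the logarithm of the fibers to these
cocycles, we see that the lifted group has the logarithm
$\sum\beta_i\tau^i/i$, where $\beta_i$ is the coefficient of $t^{i-1}$ in
$\omega_{i-1}$. If $\beta_2=\beta_4=\dots=\beta_{2^{i-1}}=0$, then $h\geq i$,
with equality if and only if $\beta_{2^i}/2^{i-1}$ is a unit \cite{Ha}. Here
$\beta_2=0$ and $\beta_4=2a_{21}$. If $a_{21}=0$, then
$\beta_8\equiv4a_{41}\bmod8$. The table follows.
\end{proof}

\subsection*{Artin's conjecture}

\begin{Theorem}
Let $X$ be a supersingular K3 surface in characteristic $2$.
\begin{enumerate}
\item If $\sigma_0=1$, then every elliptic fibration on $X$ is a Frobenius
pullback from a rational elliptic surface.
\item If $2\leq\sigma_0\leq9$, then $X$ has an elliptic fibration with
non-constant $j$-invariant that is not such a pullback.
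\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\sigma_0=1$. By Elkies and Sch\"utt \cite[Theorem 1 and Table 1]{ES},
there are eight elliptic fibrations on $X$ up to isomorphism. Seven have a
section of order $2$, and Corollary \ref{K3} applies to them. The eighth is
the one with three fibers of type ${\rm IV}^*$. It is the Frobenius pullback
of the rational surface $y^2+t(t+1)y=x^3$. This proves (1).

By Rudakov and Shafarevich \cite{RS}, $\NS(X)$ is an even lattice of signature
$(1,21)$ with discriminant group $(\ZZ/2\ZZ)^{2\sigma_0}$, and all vectors of
its dual have integral norm. These properties determine it up to isometry.
Let $H$ be the hyperbolic plane. An isometry
$\NS(X)\cong H\oplus\Lambda(-1)$ yields a genus one fibration with section,
whose reducible fibers correspond to the components of the root system of
$\Lambda$. We construct $\Lambda$ inside the lattice $M$ of the first
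fibration in \cite[Table 1]{ES}. This lattice has $\sigma_0=1$ and root system
$A_5^4$.

The space $\overline M=M/2M^*$ has dimension $18$ over $\FF_2$, and it carries
the non-degenerate quadratic form $q(x)=x^2/2$. Let $S\subset\overline M$ be a
subspace of dimension $d$ on which $q$ vanishes, and let $\Lambda\subset M$ be
the preimage of $S^\perp$. Then $\det\Lambda=2^{2d+2}$, and $2\Lambda^*$ is
the preimage of $S$. So $2\Lambda^*\subseteq\Lambda$, and the vectors of
$\Lambda^*$ have integral norm. Hence $H\oplus\Lambda(-1)\cong\NS(X)$ if
$d=\sigma_0-1$.

The case $d=9$ is impossible, since $\Lambda(\frac12)$ would be even,
unimodular and definite of rank $20$. So $q$ has Arf invariant $1$. Let
$\alpha_1,\dots,\alpha_5$ be the simple roots of one component $A_5$, in their
usual order. The reductions of $A_2$ and $A_4$ modulo $2$ are non-degenerate
of Arf invariant $1$. Therefore the subspaces
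$$
M'=\langle\alpha_1,\dots,\alpha_4\rangle^\perp\quad\text{and}\quad
M''=\langle\alpha_1,\alpha_2\rangle^\perp
$$
of $\overline M$ are split, of dimensions $14$ and $16$.

Let $2\leq\sigma_0\leq8$. The vector $\delta=\alpha_1+\alpha_3+\alpha_5$ lies
in $M'$, and it is non-zero because $q(\delta)=1$. As $M'$ is spanned by zeros
of $q$, there is an $x\in M'$ with $q(x)=0$ and
$x\cdot\alpha_5=x\cdot\delta=1$. Choose $S\subset M'$ as above, of dimension
$\sigma_0-1\leq7$ and containing $x$. Then $\Lambda$ contains
$\alpha_1,\dots,\alpha_4$ but not $\alpha_5$. So its root system has a
component $A_4$, and the fibration has a fiber of type ${\rm I}_5$. Thus it is
elliptic, and $j$ has a pole of order $5$. In particular, $j$ is not a square,
and the fibration is not a Frobenius pullback.

Let $\sigma_0=9$. The vector $\alpha_1+\alpha_3$ is a zero of $q$ in $M''$.
Choose $S\subset M''$ of dimension $8$ containing it. Then $\Lambda$ contains
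$\alpha_1,\alpha_2,\alpha_3$. So there is a fiber of type ${\rm I}_n$ with
$4\leq n\leq6$, and the fibration is elliptic with non-constant $j$-invariant.
A root of one of the other three components of $A_5^4$ maps to $M''$. It
cannot lie in $\Lambda$, because $q$ vanishes on $S^\perp\cap M''=S$. Hence
the roots of $\Lambda$ span a lattice of rank at most $5$, and the
Mordell--Weil rank is at least $15$. A Frobenius pullback from a rational
elliptic surface is isogenous to that surface, and so it has rank at most $8$.
\end{proof}

\end{document}
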